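\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ten}{\Upsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\sog}{\mathbf{SO}}
\newcommand{\og}{\mathbf{O}}
\newcommand{\soa}{\mathfrak{so}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bgw}{{\textstyle\bigwedge}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Distinguished dimensions from the trace of a projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trace free symmetric ternary form of the kind that defines the irreducible
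$\sog(3)$ geometry exists, for $n>2$, only in dimensions $n=3k+2$ with
$k=1,2,4,8$, and is unique up to an orthogonal transformation. We give a short
proof of this theorem of Cartan, on which Nurowski's $H_k$ geometries are based.
Both the list of dimensions and the uniqueness come from one projection, whose
trace is $4k^2/2^k$. No classification of division algebras, Clifford modules
or Jordan algebras is used.

We also prove Nurowski's criterion for an $H_k$ geometry to have a
characteristic connection, in all four dimensions at once and without
representation theory. The exceptional behaviour of dimension 26 is traced to
the equation $(n+2)/4=7$.

\vskip5pt\centerline{\small\textbf{MSC classification}: 53C10, 53C40, 15A66}
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In Ref.~\cite{nur} Nurowski considered Riemannian manifolds $(M,g)$ carrying a
tensor $\ten$ subject to
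\begin{itemize}
\item[i)] $\ten_{IJK}=\ten_{(IJK)}$,
\item[ii)] $\ten_{IJJ}=0$,
\item[iii)] $\ten_{JKI}\ten_{LMI}+\ten_{LJI}\ten_{KMI}+\ten_{KLI}\ten_{JMI}
=g_{JK}g_{LM}+g_{LJ}g_{KM}+g_{KL}g_{JM}$.
\end{itemize}
His main theorem, \cite[Theorem 3.1]{nur}, says that such tensors occur in
dimensions $5,8,14,26$, and that they are given by the determinant of trace free
hermitian $3\times3$ matrices over $\bbR,\mathbb C,\mathbb H,\mathbb O$.
Following a remark of Bryant, he obtains it by translating i)--iii) into the
equations which Cartan \cite{cartan} solved when classifying isoparametric
hypersurfaces with three principal curvatures. The proof therefore lies in
Cartan's paper, and we ask:

\medskip
\centerline{\it How little is needed to find all tensors satisfying i)--iii)?}
\medskip

\noindent
It turns out that the spectral theorem and one trace are enough. The complete
argument is in Sections \ref{models} and \ref{class}, and the result is Theorem
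\ref{main}. Its statement makes two small corrections to that of \cite{nur}:
there is also a solution for $n=2$, as noted in \cite{tk1}, and for $n=5$ the
classification modulo $\sog(5)$ needs a sign.

Sections \ref{endo} and \ref{conn} treat the second principal result of
\cite{nur}, the criterion for the existence and uniqueness of a connection with
skew symmetric torsion preserving $g$ and $\ten$. It rests on
\cite[Proposition 6.6]{nur}, which is reported there as the outcome of a
calculation. We prove that proposition by hand, uniformly in the dimension.

Throughout, $V$ is a Euclidean space of dimension $n\geq1$. A symmetric tensor
$\ten$ is the same as a cubic $F(x)=\ten(x,x,x)$, and defines a commutative
product and symmetric operators $L_x$ by
$$\ip{xy}{z}=\ip{L_xy}{z}=\ten(x,y,z).$$
Thus $x^2=\frac13\nabla F(x)$. Condition ii) says that $\tr L_x=0$, i.e.\ that
$F$ is harmonic. Condition iii) is the polarization of $|x^2|^2=|x|^4$. Writing
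$x\otimes y$ for the operator $z\mapsto\ip{y}{z}x$, we may also express it as
\begin{equation}\label{basic}
L_xL_y+L_yL_x+L_{xy}=\ip{x}{y}I+x\otimes y+y\otimes x.
\end{equation}

\section{Dimensions 5, 8, 14 and 26}\label{models}
We begin with the examples, written in the form in which we shall recognize them
later.

\begin{definition}
A \emph{Clifford system of size $k$} consists of Euclidean spaces $U,W$ of
dimensions $k+1$ and $2k$, and a linear map $\gamma$ from $U$ to the symmetric
operators on $W$, such that $\gamma(u)^2=|u|^2I$. Its \emph{cubic} is the
function on the orthogonal sum $\bbR e\oplus U\oplus W$, $|e|=1$, given by
\begin{equation}\label{normal}
F_\gamma(te+u+w)=t^3-3t|u|^2+\tfrac32t|w|^2+\tfrac{3\sqrt3}{2}\ip{\gamma(u)w}{w}.
\end{equation}
\end{definition}

Let $\bbK$ be $\bbR,\mathbb C,\mathbb H$ or $\mathbb O$, and let $k=\dim\bbK$.
We need only the rules $|ab|=|a||b|$ and
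$\ip{ab}{c}=\ip{b}{\bar ac}=\ip{a}{c\bar b}$, which imply $\bar a(ab)=|a|^2b$.
For $u=(s,a)\in\bbR\oplus\bbK$ and $w=(b,c)\in\bbK\oplus\bbK$ put
$$\gamma(u)w=(sb+\bar ac,\ ab-sc).$$
By these rules $\gamma$ is a Clifford system of size $k$. Consider the general
trace free hermitian matrix
$$Z=\begin{pmatrix}
-t-\sqrt3s&\sqrt3a&\sqrt3c\\
\sqrt3\bar a&-t+\sqrt3s&\sqrt3b\\
\sqrt3\bar c&\sqrt3\bar b&2t
\end{pmatrix}.$$
The tensor $\ten^1$ of \cite[Proposition 2.2]{nur} is defined by the cubic
$\frac12\det Z$, where the two terms of the determinant with no diagonal factor
are read as $2\operatorname{Re}((Z_{12}Z_{23})Z_{31})=6\sqrt3\ip{ab}{c}$.
Since $\ip{\gamma(u)w}{w}=s(|b|^2-|c|^2)+2\ip{ab}{c}$, expansion gives
$\frac12\det Z=F_\gamma$. The tensor $\ten^2$ is obtained from $\ten^1$ by the
substitution $(a,b,c)\mapsto(\bar a,\bar b,\bar c)$.

\begin{proposition}\label{exist}
The tensors $\ten^1$ and $\ten^2$ on $\bbR^{3k+2}$ satisfy {\rm i)--iii)}.
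\end{proposition}
\begin{proof}
The substitution is orthogonal, so it suffices to treat $\ten^1$. As
$\tr\gamma(u)=0$, we have $\triangle F_\gamma=6t-6(k+1)t+6kt=0$. Put
$q=(|b|^2-|c|^2,2c\bar b)\in U$. Then $\ip{\gamma(u)w}{w}=\ip{u}{q}$ and
$|q|=|w|^2$. For $x=te+u+w$ we get
$$x^2=\big(t^2-|u|^2+\tfrac12|w|^2\big)e+\big(\tfrac{\sqrt3}{2}q-2tu\big)
+\big(tw+\sqrt3\gamma(u)w\big).$$
In the square of the norm the two terms containing $t\ip{u}{q}$ cancel, leaving
$$|x^2|^2=\big(t^2-|u|^2+\tfrac12|w|^2\big)^2+\tfrac34|w|^4+4t^2|u|^2+t^2|w|^2
+3|u|^2|w|^2=|x|^4.\qedhere$$
\end{proof}

\section{Isoparametric cubics and Clifford systems}\label{class}
Cartan \cite{cartan} reduced the classification of his cubics to that of normed
division algebras. Other proofs were given by Knarr and Kramer \cite{kk}, through
projective planes, and by Console and Olmos \cite{co}, through Clifford systems;
see the survey \cite{cr}. Tkachev solved equation iii) without the trace
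condition, first with the help of the Hurwitz--Radon theorem, a theorem of Yiu
and Cartan's own result \cite{tk1}, and then by passing to the classification of
formally real Jordan algebras \cite{tk2}.

Our first lemma is the known normal form; the proof is a coordinate free version
of the one in \cite{tk1}. The saving is in the second lemma, which takes the
place of all the classification results just mentioned. The idea behind it,
averaging over products of anticommuting matrices, is Eckmann's \cite{eck}. We
apply it to two systems at once, so that one computation gives both the dimension
and the isomorphism.

\begin{lemma}\label{nf}
If $\ten$ satisfies {\rm i)--iii)}, then $F=F_\gamma$ for a Clifford system of
some size $k\geq0$. In particular $n=3k+2$.
\end{lemma}
\begin{proof}
Let $e$ be a maximum point of $F$ on the unit sphere. Then $e^2=F(e)e$ with
$F(e)\geq0$, and $|e^2|=1$, so $e^2=e$. By (\ref{basic}), $2L_e^2+L_e=I$ on
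$e^\perp$. Hence $e^\perp=U\oplus W$, where $L_e=-1$ on $U$ and $L_e=\frac12$ on
$W$. From $\tr L_e=0$ we get $\dim U=k+1$ and $\dim W=2k$ for an integer
$k\geq0$.

Let $x,y,z\in e^\perp$ be eigenvectors of $L_e$ with eigenvalues
$\lambda_1,\lambda_2,\lambda_3$. Condition iii), evaluated on $e,x,y,z$, reads
$$(\lambda_1+\lambda_2+\lambda_3)\,\ten(x,y,z)=0.$$
The sum vanishes only when one of the vectors is in $U$ and the other two are in
$W$. Therefore $u^2=-|u|^2e$ and $L_uW\subset W$ for $u\in U$, and
$$F(te+u+w)=t^3-3t|u|^2+\tfrac32t|w|^2+3\ip{L_uw}{w}.$$
On $W$, equation (\ref{basic}) with $x=y=u$ becomes
$2L_u^2-\frac12|u|^2I=|u|^2I$. So $\gamma(u)=\frac2{\sqrt3}L_u|_W$ is the
required system.
\end{proof}

\begin{lemma}\label{proj}
Let $(U,W,\gamma)$ and $(U',W',\gamma')$ be Clifford systems of the same size
$k\geq1$. Then $k\in\{1,2,4,8\}$, and there are isometries $h:U\to U'$ and
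$X:W\to W'$ with $\gamma'(hu)X=X\gamma(u)$ for all $u$.
\end{lemma}
\begin{proof}
Orthonormal bases of $U$ and $U'$ give anticommuting symmetric involutions
$\gamma_0,\dots,\gamma_k$ on $W$ and $\gamma'_0,\dots,\gamma'_k$ on $W'$. For
$S\subset\{1,\dots,k\}$ let $\gamma_S$ be the ordered product of the $\gamma_i$,
$i\in S$. If $|S|$ is odd, $\gamma_S$ anticommutes with $\gamma_0$. If $|S|$ is
even, it anticommutes with every $\gamma_i$, $i\in S$. So $\tr\gamma_S=0$ unless
$S$ is empty, and the same holds for $\gamma'_S$.

The maps $\theta_i(X)=\gamma_i'X\gamma_i$, $0\leq i\leq k$, are \emph{commuting}
involutions of $\operatorname{Hom}(W,W')$. Hence
$$P=\prod_{i=1}^k\frac{1+\theta_i}{2},\qquad
P(X)=2^{-k}\sum_S\gamma'_SX\gamma_S^{-1},$$
is the projection onto the common fixed space of $\theta_1,\dots,\theta_k$. Its
rank is its trace:
\begin{equation}\label{rank}
\operatorname{rank}P=2^{-k}\sum_S\tr\gamma'_S\,\tr\gamma_S^{-1}=\frac{4k^2}{2^k}.
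\end{equation}
This number is less than 1 for $k>8$ and is not an integer for $k=3,5,6,7$. Thus
$k\in\{1,2,4,8\}$.

By (\ref{rank}) the image of $P$ is not zero. It is preserved by $\theta_0$, so
it contains some $X\neq0$ with $\theta_0(X)=\pm X$. Reversing one basis vector of
$U'$ if necessary, we have $\gamma_i'X=X\gamma_i$ for all $0\leq i\leq k$. Then
$X^TX$ commutes with every $\gamma_i$. An eigenspace of $X^TX$ containing a unit
vector $w$ also contains the $k+1$ orthonormal vectors $\gamma_iw$, so it has
more than half the dimension of $W$. Hence there is only one eigenspace, and a
multiple of $X$ is an isometry. Take for $h$ the isometry matching the two bases.
\end{proof}

By Lemma \ref{nf}, a tensor with properties i)--iii) has a cubic $F_\gamma$. If
$k=0$ this is $t^3-3ts^2$ on $\bbR^2$, which does satisfy i)--iii). If $k\geq1$,
Lemma \ref{proj} shows that $k\in\{1,2,4,8\}$, and that the isometry
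$1\oplus h\oplus X$ identifies $F_\gamma$ with the cubic of $\ten^1$. Finally,
for $k=2,4,8$ the substitution relating $\ten^1$ to $\ten^2$ has determinant
$(-1)^{3(k-1)}=-1$, while for $k=1$ the map $-I$ has determinant $-1$ and sends
$\ten^1$ to $-\ten^1$. Together with Proposition \ref{exist}, this proves the
main theorem.

\begin{theorem}\label{main}
The Euclidean space $\bbR^n$ has a tensor satisfying {\rm i)--iii)} if and only
if $n=2$ or $n=3k+2$ with $k\in\{1,2,4,8\}$. In each of these dimensions all such
tensors form a single $\og(n)$ orbit. Modulo $\sog(n)$, each of them equals
$\ten^1$ or $\ten^2$ if $n=8,14,26$, and $\ten^1$ or $-\ten^1$ if $n=5$.
\end{theorem}

\begin{remark}
The sign for $n=5$ cannot be omitted, because every orthogonal symmetry $\phi$ of
$\ten^1$ has determinant 1. Indeed, the unit vectors with $F=1$ are the matrices
$Z$ with eigenvalues $-1,-1,2$. After composing $\phi$ with a conjugation by an
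element of $\sog(3)$, we may therefore assume $\phi e=e$. Then
$\phi=1\oplus h\oplus X$, where $h$ is the action of $X\in\og(2)$ on trace free
symmetric $2\times2$ matrices. So $\det h=\det X$ and $\det\phi=1$.
\end{remark}

\section{The endomorphism $\hat\ten$}\label{endo}
From now on $\ten$ satisfies i)--iii), $n\in\{5,8,14,26\}$ and
$\kappa=(n+2)/2$. The Lie algebra of the orthogonal stabilizer $H_k$ of $\ten$ is
$$\h=\{X\in\soa(V):\ \ip{Xx}{x^2}=0\ \text{for all }x\}.$$
Its elements are derivations of the product: $[X,L_y]=L_{Xy}$. Classically $\h$
is $\soa(3)$, $\mathfrak{su}(3)$, $\mathfrak{sp}(3)$ or $\mathfrak f_4$, but no
proof below depends on this.

Give $\operatorname{End}V$ the scalar product $\tr(X^TY)$, and let $\pi$ be the
orthogonal projection onto $\h$. For an orthonormal basis $(f_i)$ of $V$ put
$L_i=L_{f_i}$ and
$$R(X)=\sum_iL_iXL_i,\qquad \mu(X)=\sum_if_i\,(Xf_i).$$
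The map $R$ is self-adjoint, and $4R$ is the endomorphism $\hat\ten$ of
\cite{nur}. Since $L_ix=L_xf_i$, we have
$$R(x\otimes y)=L_xL_y,\qquad \mu(x\otimes y)=xy,\qquad
\ip{\mu(X)}{v}=\ip{X}{L_v}.$$
In particular $\mu$ vanishes on skew symmetric operators, and $\mu(I)=0$ by ii).
The eigenvalues of $\hat\ten$ are listed in \cite[Proposition 4.1]{nur}, and
contractions of the following kind are familiar from Cvitanovi\'c's treatment of
${\bf F}_4$ \cite{cvi}. We derive what we need.

\begin{lemma}\label{Rlem}
We have $\sum_iL_i^2=\kappa I$. On $\soa(V)$, the map $R$ equals $\kappa/2$ on
$\h$ and $-2$ on $\h^\perp$. For every $X\in\operatorname{End}V$,
\begin{equation}\label{R}
2R(X)=3X^T-X+(\tr X)I-L_{\mu(X)}+(\kappa+4)\pi(X).
\end{equation}
\end{lemma}
\begin{proof}
For $X=x\otimes x$ formula (\ref{R}) is (\ref{basic}), so it holds for all
symmetric $X$. Taking $X=I$ gives $\sum L_i^2=\kappa I$. For skew symmetric $X$,
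formula (\ref{R}) is equivalent to the claim about the two eigenvalues. If
$X\in\h$, then
$$R(X)-\kappa X=\sum_iL_i[X,L_i]=\sum_iL_iL_{Xf_i}=R(X^T)=-R(X),$$
so $R(X)=\frac\kappa2X$. The complement of $\h$ in $\soa(V)$ is spanned by the
operators $Y=x\otimes x^2-x^2\otimes x$. By (\ref{basic}),
$R(Y)=[L_x,L_{x^2}]=[L_x,2x\otimes x]=-2Y$.
\end{proof}

\section{Characteristic connection}\label{conn}
An \emph{$H_k$ structure} is a Riemannian manifold $(M,g)$ of dimension $3k+2$,
$k\in\{1,2,4,8\}$, with a tensor field $\ten$ satisfying i)--iii). By Theorem
\ref{main} it has local \emph{adapted} orthonormal frames, in which
$\ten=\ten^1$. In such a frame the Levi-Civita connection $\nabla$ is, at each
point, an element $A:x\mapsto A_x$ of $\cA=\operatorname{Hom}(V,\soa(V))$. We put
$$\cA_\h=\operatorname{Hom}(V,\h),\qquad
\bgw^3=\{A\in\cA:A_xx\equiv0\},\qquad
\mathcal K=\{A\in\cA:\ip{A_xx}{x^2}\equiv0\}.$$
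The structure is \emph{nearly integrable} if $(\nabla_v\ten)(v,v,v)\equiv0$. As
the left side equals $-3\ip{A_vv}{v^2}$, this means that $A\in\mathcal K$; the
space $\mathcal K$ is $\ker\ten'$ in the notation of \cite{nur}. The metric
connections with skew symmetric torsion are those of the form $\nabla-\frac12T$
with $T\in\bgw^3$, and such a connection preserves $\ten$ exactly when
$A-\frac12T\in\cA_\h$ (cf.\ \cite{fr}). Clearly
$\cA_\h+\bgw^3\subset\mathcal K$. We must compare these two spaces, and find
$\cA_\h\cap\bgw^3$.

The case $n=5$ was settled by Bobie\'nski and Nurowski \cite{bn}. The vanishing
of the intersection for $n\neq8$ is also a consequence of the skew holonomy
theorem of Nagy \cite{nagy} and Olmos and Reggiani \cite{or}, as shown by
Agricola, Friedrich and H\"oll \cite{afh}. We use none of these results.

\subsection{Existence}
To $A\in\cA$ we attach the symmetric bilinear map
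$\sigma A(x,y)=\frac12(A_xy+A_yx)$. The kernel of $\sigma$ is $\bgw^3$. For
$Q\in\sigma(\mathcal K)$ define operators $Q_x,D_x,C$ and a vector $\tau$ by
$$Q_xy=Q(x,y),\quad D_x=\pi(Q_x),\quad C^Tv=-\sum_iQ(f_i,vf_i),\quad
\tau=\sum_iQ(f_i,f_i).$$

\begin{lemma}\label{key}
For every $Q\in\sigma(\mathcal K)$ we have $C+C^T=-L_\tau$ and
\begin{equation}\label{master}
(\kappa+7)\,Q(x,x)=C(x^2)+x\,(Cx)+\ip{\tau}{x}x+(2\kappa+8)D_xx.
\end{equation}
\end{lemma}
\begin{proof}
The vector $Q(x,x)$ is orthogonal to $x$ and to $x^2$. Polarizing, we get
\begin{gather}
\ip{Q(x,y)}{z}+\ip{Q(y,z)}{x}+\ip{Q(z,x)}{y}=0,\label{p1}\\
\ip{Q(x,x)}{yz}+\ip{Q(y,z)}{x^2}+2\ip{Q_xy}{xz}+2\ip{Q_xz}{xy}=0.\label{p2}
\end{gather}
In (\ref{p1}) take for $(y,z)$ successively $(x,v)$, $(f_i,f_i)$ and
$(f_i,vf_i)$, summing over $i$. This gives
\begin{equation}\label{contr}
2\ip{Q_xv}{x}=-\ip{Q(x,x)}{v},\qquad 2\tr Q_x=-\ip{\tau}{x},\qquad
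2\mu(Q_x)=Cx.
\end{equation}
In (\ref{p2}) the choice $(f_i,f_i)$ gives $\ip{\tau}{x^2}+2\ip{Cx}{x}=0$, which
is the first claim. The choice $(f_i,vf_i)$ gives
$$\kappa\ip{Q(x,x)}{v}-\ip{C(x^2)}{v}+4\ip{Q_x}{L_xL_v}=0.$$
Now $\ip{Q_x}{L_xL_v}=\ip{Q_x}{R(x\otimes v)}=\ip{R(Q_x)v}{x}$. By (\ref{R}) and
(\ref{contr}),
$$4\ip{R(Q_x)v}{x}=\big\langle 7Q(x,x)-\ip{\tau}{x}x-x\,(Cx)-(2\kappa+8)D_xx,\
v\big\rangle.$$
Substituting this in the previous equation proves (\ref{master}).
\end{proof}

For $B\in\soa(V)$ define $A^B\in\cA$ by $A^B_x=BL_x+L_xB$. Then
$$\sigma A^B(x,y)=B(xy)+\tfrac12\big(x\,(By)+y\,(Bx)\big).$$
As $L_v$ is symmetric,
$\sum_i(vf_i)(Bf_i)=\sum_if_i\,(B(vf_i))=R(B)v$. Therefore
\begin{equation}\label{back}
\sum_i\sigma A^B(f_i,vf_i)=\big(\kappa B+R(B)\big)v.
\end{equation}

\begin{proposition}\label{sum}
If $n=5,8,14$, then $\mathcal K=\cA_\h+\bgw^3$. If $n=26$, the orthogonal
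complement of $\cA_\h+\bgw^3$ in $\mathcal K$ is $\{A^B:B\in\h\}$, and it is
isomorphic to $\h$.
\end{proposition}
\begin{proof}
For the standard scalar product on bilinear maps and any $E\in\cA_\h$,
\begin{equation}\label{pair}
\ip{\sigma E}{Q}=\sum_i\ip{E_{f_i}}{Q_{f_i}}=\sum_i\ip{E_{f_i}}{D_{f_i}}.
\end{equation}
So the orthogonal complement of $\sigma(\cA_\h)$ in $\sigma(\mathcal K)$ consists
of those $Q$ for which $D=0$. Let $Q$ be one of them. Put $x=f_i$ in
(\ref{master}) and sum. Since $\mu(C)=-\frac12\mu(L_\tau)=-\frac\kappa2\tau$, we
obtain $(\kappa+7)\tau=(1-\frac\kappa2)\tau$, so $\tau=0$. Thus $C$ is skew
symmetric, and (\ref{master}) says that $(\kappa+7)Q=\sigma A^C$. Evaluate both
sides on $(f_i,vf_i)$ and sum. By (\ref{back}) the result is
$(\kappa+7)C=\kappa C+R(C)$, that is,
\begin{equation}\label{seven}
R(C)=7C.
\end{equation}
But the eigenvalues of $R$ on $\soa(V)$ are $-2$ and $(n+2)/4$. If $n\neq26$,
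then $C=0$ and $Q=0$, which proves the first claim. If $n=26$, then $C\in\h$, so
$\mathcal K\subset\cA_\h+\bgw^3+\{A^B:B\in\h\}$.

Now let $n=26$, so that $\kappa=14$, and let $B\in\h$. Since $B$ is a derivation,
$Q=\sigma A^B$ is given by $Q(x,y)=\frac32B(xy)$. Hence $A^B\in\mathcal K$, and
this $Q$ has $\tau=0$ and $C=21B$. In particular $B\mapsto A^B$ is injective.
Equation (\ref{master}) reduces to $\sigma D=0$, and then (\ref{pair}) with $E=D$
gives $D=0$. The skew symmetric part of $Q_x=\frac32BL_x$ is $\frac34A^B_x$, so
$A^B\perp\cA_\h$. Also $A^B\perp\bgw^3$, because
$\ip{A^B_xy}{z}=\ip{By}{xz}-\ip{Bz}{xy}$ has zero cyclic sum.
\end{proof}

For $n=26$ we put $\omega(A)=\pi\big(\sum_iA_{f_i}L_i\big)$. Then
$\ip{A}{A^B}=2\ip{\omega(A)}{B}$ for $B\in\h$. So an element $A\in\mathcal K$
lies in $\cA_\h+\bgw^3$ if and only if $\omega(A)=0$.

\subsection{Uniqueness}
For $n=8$, where $V$ consists of complex hermitian matrices, the formula
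$\psi_xy=i[x,y]$ defines a nonzero 3-form $\psi$. It lies in $\cA_\h$, since
unitary conjugations preserve the metric and the determinant.

\begin{proposition}\label{cap}
The space $\cA_\h\cap\bgw^3$ is zero for $n=5,14,26$, and equals $\bbR\psi$ for
$n=8$.
\end{proposition}
\begin{proof}
Let $T\in\cA_\h\cap\bgw^3$. Then $T_x(x^2)=2x\,(T_xx)=0$. Polarizing and using
$T_xy=-T_yx$, we get $T_{x^2}=2T_xL_x$. A second polarization and a transposition
give
\begin{equation}\label{T}
T_{xy}=T_xL_y+T_yL_x=L_yT_x+L_xT_y.
\end{equation}
Take $e,U,W,\gamma$ as in Lemma \ref{nf}, and fix orthonormal $u,v\in U$. By
(\ref{T}), $T_e(I-2L_e)=0$. So $T_e$ vanishes on $\bbR e\oplus U$ and restricts
to a skew symmetric operator $J$ on $W$. For each unit $p\in U$, (\ref{T}) gives
$2T_pL_p=-T_e$. Hence $T_p$ preserves $W$ and acts there as
$-\frac1{\sqrt3}J\gamma(p)$. Since this is skew symmetric, $J$ commutes with
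$\gamma(p)$. As $T_pe=-T_ep=0$, the operator $T_p$ also preserves $U$. Thus
$z=T_uv$ lies in $U$ and is orthogonal to $u,v$, and $[T_u,L_v]=L_z$ gives
\begin{equation}\label{J}
\gamma(z)=-\tfrac2{\sqrt3}\,J\gamma(u)\gamma(v).
\end{equation}

Suppose $J\neq0$. Then $z\neq0$, and $J$ is a multiple of
$\gamma(z)\gamma(v)\gamma(u)$. If a unit $p\in U$ were orthogonal to $u,v,z$,
then $\gamma(p)$ would both commute and anticommute with $J$. So $\dim U=3$,
i.e.\ $n=8$, and $J$ lies on the fixed line spanned by
$\gamma_0\gamma_1\gamma_2$.

It remains to show that $J=0$ implies $T=0$. If $J=0$, then (\ref{J}), valid for
any orthonormal pair, shows that $T_x=0$ for all $x\in\bbR e\oplus U$. So $T$ is
a 3-form on $W$, and (\ref{T}) gives
$T_{\gamma(p)w}=T_w\gamma(p)=\gamma(p)T_w$ for $p\in U$, $w\in W$. Consequently
the skew symmetric operator $T_{\gamma(u)\gamma(v)w}$ is the product of the
commuting skew symmetric operators $T_w$ and $\gamma(v)\gamma(u)$. Such a product
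is symmetric, so it is zero, and $T_w=0$.
\end{proof}

We return to the manifold. A change of adapted frame alters $A$ by the action of
$H_k$ and by adding an element of $\cA_\h$. So for $n=26$ the expression
$\omega(A)$, which vanishes on $\cA_\h$, defines a 2-form $\omega$ on $M$.
Whenever $A\in\cA_\h+\bgw^3$, there is exactly one $T\in\bgw^3$ which is
orthogonal to $\cA_\h\cap\bgw^3$ and satisfies $A-\frac12T\in\cA_\h$. It depends
linearly on $A$ and does not depend on the frame, so it is a smooth global
3-form. Propositions \ref{sum} and \ref{cap}, which together are
\cite[Proposition 6.6]{nur}, now yield the following theorem.

\begin{theorem}\label{char}
Let $(M,g,\ten)$ be an $H_k$ structure of dimension $n$. A connection with skew
symmetric torsion preserving $g$ and $\ten$ exists
\begin{itemize}
\item for $n=5,8,14$ if and only if the structure is nearly integrable,
\item for $n=26$ if and only if it is nearly integrable and $\omega=0$.
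\end{itemize}
The connection is unique for $n=5,14,26$. For $n=8$ its torsion is determined up
to a pointwise multiple of $\psi$, and there is exactly one such connection with
torsion orthogonal to $\psi$.
\end{theorem}

\begin{remark}
This contains Theorems 6.7 and 6.10 of \cite{nur}. A structure is called there
\emph{restricted nearly integrable} if $A$ lies in a certain subspace
$\mathcal V$ of $\mathcal K$. For $n=5,14$ this subspace is $\mathcal K$, and for
$n=26$ it is $\mathcal K\cap\ker\omega$; in these cases
$\mathcal V=\cA_\h\oplus\bgw^3$. For $n=8$ it is $\mathcal K\cap\psi^\perp$, and
our two propositions give
$\mathcal V=(\cA_\h\cap\psi^\perp)\oplus(\bgw^3\cap\psi^\perp)$. Thus $A$ belongs
to $\mathcal V$ exactly when it has a unique decomposition $A=\Gamma+\frac12T$
with $\Gamma\in\cA_\h$ and $T\in\bgw^3$, both terms being required to be
orthogonal to $\psi$ when $n=8$.
\end{remark}

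\end{document}
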